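# The Ørsted problem for real bounded symmetric domains: explicit kernels and the absence of a closed form

Claude

*Autonomous unpublished manuscript*

Let $D=G/K$ be a real bounded symmetric domain, and let $V_\alpha$ be the Berezin deformation of $L^2(D)$. For large $\alpha$ these two representations of $G$ are equivalent. The Ørsted problem asks for an explicit unitary intertwining operator. It goes back to [OO], where such an operator is obtained from a polar decomposition.

For symmetric cones the answer is the Laplace transform. Neretin [N1, Theorem 11.1] solved the problem for $G=\mathrm U(p,q)$ and $\alpha>(p+q-1)/2$. His kernel is a determinant built from the function

$$\Lambda^a_{b,c}(x)=\frac1{\Gamma(b+c)}\int_0^\infty\Gamma(a+is)\,{}_2F_1(b+is,b-is;b+c;-x)\Bigl|\frac{\Gamma(b+is)\Gamma(c+is)}{\Gamma(2is)}\Bigr|^2ds .$$

His method also covers $\mathrm O(n,\mathbb C)$, $\mathrm{Sp}(2n,\mathbb C)$ and the hyperbolic spaces [N2]. Later papers [Z2], [DOZ] describe the operator of [OO] in spectral terms. As far as we know, the kernels for the remaining domains have not been evaluated.

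Neretin also expressed three opinions without proof: that $\Lambda^a_{b,c}$ does not reduce to standard special functions [N1, 11.2], that no other solution can be evaluated in closed form [N2, 3.7], and that his solution is the best one [N1, 11.3]. We extend his theorem and prove precise forms of these opinions.

1) We evaluate the kernel for **every** irreducible real bounded symmetric domain, classical or exceptional, and for every $\alpha$ at which an isometric intertwining operator exists (Theorem 2.1). It is obtained from a function of one variable by differentiations and, if a certain root multiplicity is odd, by an integration.

2) There is no closed form. A solution with a holonomic kernel exists **only for symmetric cones** (Theorem 3.1). The $\Lambda$-function satisfies no algebraic differential equation, and the integration in its formula cannot be removed (Theorem 4.1).

3) For $\mathrm U(p,q)$, Neretin's operator is the unique solution with an asymptotic property whose statement involves no choice of a $\Gamma$-factor (Theorem 5.1).

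We consider scalar kernel representations only.

**Contents**

1. Preliminaries: Berezin spaces and isometric intertwining operators
2. The $\Lambda$-function of an arbitrary domain
3. Absence of holonomic solutions
4. Differential transcendence of the $\Lambda$-function
5. Neretin's operator as a wave operator

## 1. Preliminaries: Berezin spaces and isometric intertwining operators

**1.1. Domains.** Let $D=G/K$ be an irreducible real bounded symmetric domain of rank $r$, with $G$ connected [Lo]. Hermitian domains are included, as diagonals in $D\times\overline D$. *Except in 3.3, we assume that $D$ is not a symmetric cone.* Then $G$ is semisimple.

Every point of $D$ is $K$-conjugate to $\sum(\tanh t_k)\,\epsilon_k$, where $\epsilon_1,\dots,\epsilon_r$ is a Jordan frame. Put $x_k=\sinh^2t_k$. The positive restricted roots are

$$t_k\pm t_l\ \ (k<l),\qquad t_k,\qquad 2t_k,$$

with multiplicities $d_\pm$, $m_1$, $m_2$. The last two may vanish. We have $d_+=d_-=:d$, except possibly for the *real Lie balls*, where $G=\mathrm{SO}_0(1,d_++1)\times \mathrm{SO}_0(1,d_-+1)$, $r=2$ and $m_1=m_2=0$. For $r=1$ we set $d=0$.

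By the classification, the other domains with odd $d$ are the following.

| $G$ | rank | $(d,m_1,m_2)$ |
|---|---|---|
| $\mathrm{SO}_0(r,r+n)\subset \mathrm U(r,r+n)$ | $r$ | $(1,n,0)$ |
| $\mathrm{Sp}(2r,\mathbb R)$, Hermitian | $r$ | $(1,0,1)$ |
| $\mathrm{SO}_0(2,n)$, Hermitian, $n$ odd | $2$ | $(n-2,0,1)$ |
| $\mathrm{Sp}(2,2)\subset E_{6(-14)}$ | $2$ | $(3,4,0)$ |

We fix the notation

$$\theta=\frac{d_++d_-}4,\quad b=\frac{m_1+2m_2}4,\quad c=\frac{m_1+2}4,\quad h=b+(r-1)\theta,\quad a=\alpha-h .$$

The symbol const denotes a nonzero constant depending only on $D$.

**1.2. Spherical transform** (see [He, Ch. IV]). Let $\Phi_\sigma$, $\sigma\in\mathbb C^r$, be the spherical function with parameter $2\sum\sigma_kt_k$. The half-sum of positive roots is $2\sum\rho_kt_k$, where $\rho_1=h$. Put

$$\mathbf c(\sigma)=\prod_k\frac{\Gamma(2\sigma_k)}{\Gamma(b+\sigma_k)\Gamma(c+\sigma_k)}\prod_{k<l}\prod_\pm\frac{\Gamma(\sigma_k\pm\sigma_l)}{\Gamma(\frac12d_\pm+\sigma_k\pm\sigma_l)},\qquad \mathfrak R(s)=|\mathbf c(is)|^{-2}. \tag{1.1}$$

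We normalize the invariant measure $dz$ so that, for $K$-invariant $f$,

$$\hat f(s)=\int_Df\,\Phi_{-is}\,dz,\qquad f=\int_{\mathbb R^r}\hat f(s)\,\Phi_{is}\,\mathfrak R(s)\,ds .$$

**1.3. Berezin spaces.** Let $\mathcal L_\alpha$ be the $G$-invariant kernel on $D$ with

$$\mathcal L_\alpha(z,0)=\Xi_\alpha(z):=\prod_k(1+x_k)^{-\alpha}.$$

For large $\alpha$ the spherical transform of $\Xi_\alpha$ is ([Be], [UU], [N3], [DP], [Z1])

$$B_\alpha(s)=C_\alpha\prod_k|\Gamma(a+is_k)|^2,\qquad C_\alpha=\frac{\rm const}{\prod_{j=0}^{r-1}\Gamma(\alpha-j\theta)\,\Gamma(\alpha-b+c-j\theta)} . \tag{1.2}$$

For real Lie balls this can be checked directly. Put $\xi_\pm=\cosh(t_1\pm t_2)$. Then $\Xi_\alpha=4^\alpha\Gamma(2\alpha)^{-1}\int_0^\infty e^{-y(\xi_++\xi_-)}y^{2\alpha-1}dy$, and (1.2) reduces to the table integral $\int_0^\infty y^{2a-1}K_{i(s_1+s_2)}(y)K_{i(s_1-s_2)}(y)\,dy$.

By the description of the Wallach set ([RV], [Wa]), the kernel $\mathcal L_\alpha$ is positive definite exactly for

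$$\alpha>\alpha_0:=h-\min(b,c)$$

and for finitely many values $\alpha\le\alpha_0$. We have $C_\alpha>0$ in the first case and $C_\alpha=0$ in the second. For all these $\alpha$, let $V_\alpha$ be the Hilbert space of functions with reproducing kernel $\mathcal L_\alpha$. The group $G$ acts in it by substitutions.

**1.4. Solutions of the Ørsted problem.** For a $K$-invariant function $F\in L^2(D)$, put

$$J_Ff(g\cdot0)=\int_Df(z)\,F(g^{-1}z)\,dz .$$

**Proposition 1.1.** *a) If $\alpha\le\alpha_0$, there is no nonzero bounded intertwining operator $L^2(D)\to V_\alpha$.*

*b) If $\alpha>\alpha_0$, the isometric intertwining operators $L^2(D)\to V_\alpha$ are exactly the operators $J_F$ with*

$$|\hat F(s)|^2=B_\alpha(s)\quad\text{a.e.} \tag{1.3}$$

*c) These operators are unitary if and only if $\alpha\ge h$.*

We call a function $F$ satisfying (1.3) a *solution*.

*Proof.* By the Bochner–Godement theorem, $\Xi_\alpha=\int\Phi_\sigma\,d\nu_\alpha(\sigma)$, and $V_\alpha$ is the multiplicity-free direct integral over $\nu_\alpha$. Put $d\nu'_\alpha=B_\alpha\mathfrak R\,ds$ on $i\mathbb R^r$. For large $\alpha$ we have $\nu_\alpha=\nu_\alpha'$.

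Let $\mathcal D_a$ be the invariant differential operator with eigenvalues $\prod_k(a^2-\sigma_k^2)$. By (1.2),

$$\mathcal D_a\Xi_\alpha=(C_\alpha/C_{\alpha+1})\,\Xi_{\alpha+1}$$

for large $\alpha$. Both sides are entire in $\alpha$, so this holds for all $\alpha$. Since $\Xi_\alpha$ is a smooth vector, we may differentiate under the integral sign. Uniqueness of the spectral measure then gives, for large $N$,

$$\prod_{j=0}^{N-1}\prod_k\bigl((a+j)^2-\sigma_k^2\bigr)\cdot\nu_\alpha=(C_\alpha/C_{\alpha+N})\,\nu'_{\alpha+N}.$$

Hence $\nu_\alpha=\nu'_\alpha+\nu''_\alpha$, where $\nu''_\alpha$ is carried by the hyperplanes $\sigma_k=\pm(a+j)$. Accordingly $V_\alpha=V'\oplus V''$. Here $V''$ is disjoint from $L^2(D)$, and the kernel of $V'$ is determined by $\Xi'=\int\Phi_\sigma\,d\nu'_\alpha$. If $C_\alpha=0$, then $V'=0$. This proves a).

If $C_\alpha>0$, then $V'\simeq L^2(D)$. The commutant of $L^2(D)$ is commutative, so every isometric intertwining operator $J$ has image $V'$. The identity $Jf(0)=\langle f,J^*\Xi_\alpha\rangle$ shows that $J=J_F$ with $\overline F=J^*\Xi_\alpha$. An operator $J_F$ is an isometry onto $V'$ exactly when the translates of $\overline F$ are total and have the same scalar products as the translates of $\Xi'$. This is equivalent to (1.3), which proves b).

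Finally, $V''=0$ means $\Xi'=\Xi_\alpha$. For $a>0$ this holds by analytic continuation. The case $a=0$ occurs only if $b>0$. Then $\mathfrak R$ has a double zero on each hyperplane $s_k=0$, and we pass to the limit by dominated convergence.

For $a<0$, consider the ray $t=(t_1,0,\dots,0)$. On it $|\Xi'|\le\Phi_0\le C(1+t_1)^Ce^{-2ht_1}$, while $\Xi_\alpha\ge e^{-2\alpha t_1}$. So $\Xi'\ne\Xi_\alpha$. ∎

**1.5. Comments.** For classical groups, the whole measure $\nu_\alpha$ is the subject of [N3]. The short argument above is included to cover all domains at once.

## 2. The Λ-function of an arbitrary domain

**2.1. Notation.** Following [N1, 11.5], put

$$\Lambda_D=\int_{\mathbb R^r}\Psi(s)\,\Phi_{is}\,\mathfrak R(s)\,ds,\qquad \Psi(s)=\prod_k\Gamma(a+i|s_k|). \tag{2.1}$$

We also need the function $\lambda(t)=\int_0^\infty\Gamma(a+is)\cos(2st)\,ds$. It is a multiple of $\Lambda^a_{0,1/2}(\sinh^2t)$.

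For any triple $m=(d,m_1,m_2)\ge0$, the Cherednik operators are

$$T_k=\frac\partial{\partial t_k}-2\rho_k+\sum_{\beta>0}m_\beta\,\frac{\partial\beta}{\partial t_k}\,\frac{1}{1-e^{-2\beta}}\,(1-w_\beta).$$

Here $m_\beta$ is the multiplicity of the root $\beta$, and $w_\beta$ is the reflection. On functions invariant under permutations and sign changes we define the differential operators

$$S=\frac1{\prod_{k<l}(x_k-x_l)}\prod_{k<l}\bigl((T_k+d)^2-T_l^2\bigr),\qquad S'=\frac1{\prod_k\sinh t_k}\prod_k(2T_k+m_1).$$

The operator $S'$ is used only when $m_2=0$. We say that $S$ raises $d$ by $2$, and that $S'$ raises $m_1$ by $2$. In a composition, each factor is taken with the multiplicities produced by the preceding factors.

**2.2. The explicit formula.**

**Theorem 2.1.** *For every $\alpha>\alpha_0$, the operator*

$$J_\alpha f(g\cdot0)=C_\alpha^{1/2}\int_Df(z)\,\Lambda_D(g^{-1}z)\,dz$$

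*is an isometric intertwining operator $L^2(D)\to V_\alpha$. It is unitary if and only if $\alpha\ge h$. Its kernel is given by the following formulas.*

*a) If $d$ is even, then, starting from the multiplicities $(0,m_1,m_2)$,*

$$\Lambda_D={\rm const}\cdot S^{d/2}\prod_{k=1}^r\Lambda^a_{b,c}(x_k).$$

*b) Let $G$ be $\mathrm{SO}_0(r,r)$, $\mathrm{SO}_0(r,r+1)$ or $\mathrm{Sp}(2r,\mathbb R)$. Put $\varepsilon=0$ in the first case and $\varepsilon=1$ in the other two. For a matrix $g\in G_{\mathbb C}$ with singular values $e^{\pm\tau_k}$ (and $1$, if its size is odd), put*

$$\Theta(g)=\frac{\det_{k,j}\bigl\{\lambda^{(2j-2+\varepsilon)}(2\tau_k)\bigr\}}{\prod_{\beta>0}\sinh\beta(\tau)},$$

*where $\beta$ ranges over the positive roots of $G$. Then*

$$\Lambda_D(t)={\rm const}\int_{K_{\mathbb C}}\Theta\bigl(\mathbf k\exp(t/2)\bigr)\,d\mathbf k .$$

*c) The other kernels of the table are obtained, up to const, from those of b) with the same $a$:*

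- *for $\mathrm{SO}_0(r,r+2n+\varepsilon)$, apply $(S')^n$ to the kernel of $\mathrm{SO}_0(r,r+\varepsilon)$;*
- *for the Hermitian domain of $\mathrm{SO}_0(2,2n+3)$, apply $S^n$ to the kernel of $\mathrm{Sp}(4,\mathbb R)$;*
- *for $\mathrm{Sp}(2,2)\subset E_{6(-14)}$, apply $S(S')^2$ to the kernel of $\mathrm{SO}_0(2,2)$.*

*For $a=0,-1,\dots$, the formulas b) and c) are understood as limits in $a$.*

*d) For real Lie balls,*

$$\Lambda_D={\rm const}\cdot(-\partial_{\xi_+})^{d_+/2}(-\partial_{\xi_-})^{d_-/2}\bigl[\lambda(t_1)\lambda(t_2)\bigr],$$

*where $(-\partial_\xi)^{1/2}f(\xi)=-\pi^{-1/2}\int_0^\infty f'(\xi+y)\,y^{-1/2}dy$.*

**2.3. Shift of multiplicities.** Let $\Phi^m_\sigma$ be the Heckman–Opdam function of type $BC_r$. Define $\mathbf c^m$, $\mathfrak R^m$ and $\Lambda^m$ by (1.1) and (2.1), keeping $a$ fixed.

If $m$ comes from $D$, then $\Lambda^m=\Lambda_D$. When $m_1=m_2=0$, the function $\Phi^m_\sigma$ is the mean of two spherical functions whose parameters differ in one sign. This does not affect (2.1), since $\Psi$ is even in each variable.

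**Lemma 2.2** (Opdam, Heckman; see [O1], [O2], [HS, Part I]). *If $S$ changes $m$ to $m'$, then*

$$S\bigl(\mathfrak R^m(s)\,\Phi^m_{is}\bigr)={\rm const}\cdot\mathfrak R^{m'}(s)\,\Phi^{m'}_{is}.$$

*The same holds for $S'$.*

*Proof.* The product formula is usually written for all roots at once, so we recall the argument for the set $\mathcal O$ of positive roots in one Weyl orbit.

By the Hecke relations, $\prod_{\beta\in\mathcal O}(T_{\beta^\vee}+m_\beta)$ takes invariant functions to functions that are odd under the reflections from $\mathcal O$ and even under the others. Such functions are divisible by $\prod_{\mathcal O}\sinh\beta$. The division conjugates $\sum T_k^2$ to the same operator with multiplicities $m'$, acting on invariant functions.

So $S$ takes a Harish-Chandra series for $m$ to the series for $m'$, multiplied by a polynomial in $\sigma$ of degree $|\mathcal O|$. It also preserves analyticity at $t=0$. Hence $S\Phi^m_\sigma=p(\sigma)\Phi^{m'}_\sigma$, where $p$ is an invariant polynomial of degree $2|\mathcal O|$ divisible by $\mathbf c^m/\mathbf c^{m'}$.

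This ratio is $\prod(d/2+\sigma_k\pm\sigma_l)$ for $S$, and $\prod(b+\sigma_k)$ for $S'$. Invariance and the degree force $p(is)={\rm const}\cdot\mathfrak R^{m'}(s)/\mathfrak R^m(s)$. ∎

**2.4. Proof of Theorem 2.1.** We have $\hat\Lambda_D=\Psi$, so the first two statements follow from Proposition 1.1.

The function $\Psi$ decreases exponentially. The derivatives of $\Phi^m_{is}$ grow at most polynomially in $s$, locally uniformly in regular $t$ [O2]. So we can apply $S$ and $S'$ under the integral sign. *The multiplier $\Psi$ does not depend on $m$*, and therefore Lemma 2.2 gives

$$S\Lambda^m={\rm const}\cdot\Lambda^{(d+2,m_1,m_2)},\qquad S'\Lambda^m={\rm const}\cdot\Lambda^{(d,m_1+2,0)}. \tag{2.2}$$

a) For $d=0$, the function $\Phi^m_\sigma$ is the symmetrization of $\prod_k{}_2F_1(b+\sigma_k,b-\sigma_k;b+c;-x_k)$. So $\Lambda^m={\rm const}\prod_k\Lambda^a_{b,c}(x_k)$, and we apply (2.2).

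b) These groups are split. Put $\pi(s)=\prod_{\beta>0}\beta(s)$. The spherical functions of $G_{\mathbb C}$ are

$$\Phi^{\mathbb C}_{is}(\exp\tau)={\rm const}\,\frac{\sum_w\det(w)\,e^{2i\langle ws,\tau\rangle}}{\pi(s)\prod_{\beta>0}\sinh\beta(\tau)} .$$

Flensted-Jensen's formula [FJ, (1.4) and Corollary 7.4] states that

$$\mathfrak R(s)\,\Phi_{is}(t)={\rm const}\cdot\pi(s)^2\int_{K_{\mathbb C}}\Phi^{\mathbb C}_{2is}\bigl(\mathbf k\exp(t/2)\bigr)\,d\mathbf k . \tag{2.3}$$

The integrand is dominated by a multiple of $\Phi_0^{\mathbb C}(\mathbf k)$. Let us check that this function is integrable on $K_{\mathbb C}$. By the Cartan decomposition and Harish-Chandra's estimate, it suffices to show the following: for $0\neq H\in i\mathfrak k$, the sum of the moduli of the eigenvalues of $\operatorname{ad}H$ is greater on $\mathfrak p_{\mathbb C}$ than on $\mathfrak k_{\mathbb C}$. This follows from the inequality

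$$2\sum_{i,j}|u_i-v_j|\ge\sum_{i,j}|u_i-u_j|+\sum_{i,j}|v_i-v_j|,$$

which holds for two real collections of equal size and is strict unless they coincide. For the orthogonal groups, take the eigenvalues of $H$ in the two standard modules of $K$, adding a zero to the shorter collection if necessary. For $\mathrm{Sp}(2r,\mathbb R)$, take the eigenvalues $u$ in $\mathbb C^r$ and $v=-u$.

We can therefore substitute (2.3) into (2.1) and change the order of integration. The inner integral is

$$\int\Psi(s)\,\pi(s)^2\,\Phi^{\mathbb C}_{2is}(\exp\tau)\,ds={\rm const}\,\frac{\pi(\partial_\tau)\prod_k\lambda(2\tau_k)}{\prod_{\beta>0}\sinh\beta(\tau)} .$$

Since $\pi(s)={\rm const}\cdot\det\{s_k^{2j-2+\varepsilon}\}$, this is ${\rm const}\cdot\Theta$.

c) Apply (2.2). The limits in $a$ exist because (2.1) is continuous in $a$ when $b>0$.

d) We have

$$\lambda(t_1)\lambda(t_2)=\tfrac14\int_{\mathbb R^2}\Psi(s)\prod_\pm\cos\bigl((s_1\pm s_2)(t_1\pm t_2)\bigr)\,ds .$$

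By the classical Mehler formulas, $(-\partial_{\cosh u})^{n/2}\cos\mu u$ is a constant multiple of $|\Gamma(n/2+i\mu)/\Gamma(i\mu)|^2$ times the spherical function of the $(n+1)$-dimensional Lobachevsky space. The bound $|\partial_{\cosh u}\cos\mu u|\le\mu^2u/\sinh u$ justifies changing the order of integration, and we obtain (2.1). ∎

**2.5. Comments.** 1) For $d=2$, formula a) reads

$$\Lambda_D={\rm const}\,\frac{\det_{k,j}\{(\mathcal H^{j-1}\Lambda^a_{b,c})(x_k)\}}{\prod_{k<l}(x_k-x_l)},\qquad\mathcal H=x(1+x)\partial_x^2+\bigl(b+c+(2b+1)x\bigr)\partial_x .$$

For $\mathrm U(p,q)$, column operations turn the numerator into the determinant of [N1, Theorem 11.1]. The denominator is missing in the arXiv text of that theorem.

2) Shift operators and formula (2.3) are established tools for inverting Abel transforms and computing heat kernels. They apply here because (1.2) depends on $s$ in the same way for all domains.

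## 3. Absence of holonomic solutions

**3.1. Statement.** An analytic function is *holonomic* if its partial derivatives of all orders span a finite-dimensional space over the field of rational functions.

This class contains complex powers, $\exp$, $\log$, all functions ${}_pF_q$, and the Meijer, Appell, Lauricella and Heckman–Opdam functions. It is closed under sums, products, differentiation, taking primitives, and algebraic substitutions. In particular, it does not matter whether a $K$-invariant function is regarded as a function of $z\in D$ or of $x$.

A solution of (1.3) involves an arbitrary measurable Weyl-invariant phase. No choice of this phase gives a holonomic function.

**Theorem 3.1.** *Let $D$ not be a symmetric cone, and let $\alpha>\alpha_0$. Then no solution $F$ is holonomic on any nonempty open subset of $D$.*

**3.2. Proof.** Suppose that $F$ is such a solution. We show that $\hat F$ is meromorphic, and then compare orders of poles.

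*Step 1. Analyticity.* By (1.3), $\hat F$ decreases exponentially. So the Laplace operator $\Delta$ satisfies $\|\Delta^nF\|\le C^{n+1}(2n)!$, and $F$ is real analytic on $D$ by [KN]. Hence $F$ is holonomic on the whole of $D$.

*Step 2. A regularized transform.* Write points of $D$ in Iwasawa coordinates as $\exp X\exp t\cdot0$, with $X\in\mathfrak n$, and put $y_k=e^{2t_k}$. The coordinates $(X,y)$ are algebraic functions of $z$. The invariant measure is $y^{-2\rho-1}dy\,dX$, and $\Phi_\sigma$ is the $K$-average of $y^{\rho+\sigma}$.

Put $\varkappa(g\cdot0)=\|\operatorname{Ad}g\|^2$, using the Hilbert–Schmidt norm. The function $\varkappa\ge1$ is $K$-invariant and polynomial in $X$ and $y_k^{\pm1}$. Moreover, $|X|$ and $y_k^{\pm1}$ are $O(\varkappa^C)$. Consider

$$I(\sigma,\zeta)=\int_DF\,\varkappa^{-\zeta}\,\Phi_\sigma\,dz=\int v\,dy\,dX,\qquad v=F\,y^{\sigma-\rho-1}\varkappa^{-\zeta}.$$

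We have $\Phi_{\operatorname{Re}\sigma}\le\varkappa^{C|\operatorname{Re}\sigma|}\Phi_0$, and $\varkappa^{-\epsilon}\Phi_0\in L^2(D)$ for every $\epsilon>0$. So both integrals converge absolutely, and $I$ is holomorphic, in the convex domain $\operatorname{Re}\zeta>C|\operatorname{Re}\sigma|$.

*Step 3. Continuation of $I$.* Let $F_1=F,F_2,\dots,F_n$ be a basis of the span of the derivatives of $F$ over the rational functions. Choose a polynomial $Q(X,y)\ne0$ divisible by $y_1\cdots y_r$, by the numerator of $\varkappa$, and by all denominators in the expansions of the $\partial_iF_j$ in this basis. Over the field $\Bbbk=\mathbb C(\sigma,\zeta)$, consider the spaces

$$M_l=\Bigl\{Q^{-l}\sum_jP_jF_j\,y^{\sigma-\rho-1}\varkappa^{-\zeta}:\ P_j\in\Bbbk[X,y],\ \deg P_j\le C_1l\Bigr\}.$$

For large $C_1$ they form a filtration of a module over the Weyl algebra, and $\dim M_l=O(l^{\dim D})$. So this module is holonomic.

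Let $M$ be its submodule consisting of all $Pv$, where $P$ is a differential operator with coefficients in $\Bbbk[X,y^{\pm1},\varkappa^{-1}]$. By Bernstein's theorem ([Bn], [Bj, Ch. 1]), the space $M/\sum\partial_iM$ is finite-dimensional. Hence the classes of the elements $\varkappa^{-j}v$ are linearly dependent. Clearing denominators in $\sigma,\zeta$, we obtain an identity on $D$,

$$\sum_jp_j(\sigma,\zeta)\,\varkappa^{-j}v=\sum_i\partial_iP_iv,$$

where the polynomials $p_j$ are not all zero.

Multiply it by $\chi(\varkappa/R)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$. Integrate, and move all derivatives off $v$. The right-hand side becomes $O\bigl(\int_{\varkappa\ge R}\varkappa^{C_2}|v|\bigr)$. For large $\operatorname{Re}\zeta$ this tends to $0$ as $R\to\infty$. Thus

$$\sum_jp_j(\sigma,\zeta)\,I(\sigma,\zeta+j)=0 .$$

Solving for the term with the smallest $j$, we continue $I$ meromorphically to $\mathbb C^{r+1}$.

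*Step 4. The limit $\zeta\to0$.* Write $I=\zeta^lH/E$, where $H$ and $E$ are entire and do not vanish identically on $\zeta=0$. As $\zeta\to+0$, we have $\varkappa^{-\zeta}F\to F$ in $L^2$. So along a subsequence $I(-is,\zeta)\to\hat F(s)$ for almost all $s$. By (1.3) the limit is finite and nonzero almost everywhere. Hence $l=0$, and

$$\hat F(s)=\psi(-is),\qquad\text{where}\quad \psi(\sigma)=H(\sigma,0)/E(\sigma,0).$$

The meromorphic function $\psi$ is invariant under the Weyl group.

*Step 5. Parity.* By analytic continuation, (1.3) becomes

$$\psi(\sigma)\,\overline{\psi(-\bar\sigma)}=C_\alpha\prod_k\Gamma(a+\sigma_k)\,\Gamma(a-\sigma_k).$$

Take $\omega=a+N$ with a large integer $N$. The right-hand side has order $-1$ along the hyperplane $\sigma_1=\omega$. The order of the left-hand side is the sum of the orders of $\psi$ along $\sigma_1=\omega$ and $\sigma_1=-\omega$.

The Weyl group contains an element changing the sign of $\sigma_1$ (together with that of $\sigma_2$, if $m_1=m_2=0$). So these two orders are equal, and their sum is even. This is a contradiction. ∎

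**3.3. Comments.** 1) On a symmetric cone, the Berezin kernel is $\det(2z)^\alpha\det(2u)^\alpha\det(z+u)^{-2\alpha}$. For $\alpha$ in the continuous Wallach range, the Laplace transform gives a unitary intertwining operator with kernel proportional to $(\det z/\det u)^\alpha e^{-\langle z,u^{-1}\rangle}$; see [RV] and [N1, 11.5]. Therefore *the Ørsted problem has a holonomic solution if and only if $D$ is a symmetric cone.*

2) Step 3 is Bernstein's method of continuing complex powers.

3) Holonomic functions are not closed under division or composition. For an arbitrary solution we do not exclude formulas using these operations. For $\Lambda_D$ we do so in the next section.

## 4. Differential transcendence of the Λ-function

**4.1. Statement.**

**Theorem 4.1.** *Let $\alpha>\alpha_0$.*

*a) The function $\Lambda_D$ satisfies no nontrivial polynomial equation*

$$P\bigl(x_1,\dots,x_r;\ \Lambda_D,\ \partial_{x_1}\Lambda_D,\dots,\partial_{x_1}^n\Lambda_D\bigr)=0 .$$

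*The same is true of $\Lambda^a_{b,c}$ for all $a,b,c>0$.*

*b) If $d_+$ or $d_-$ is odd, then on no open set is $\Lambda_D$ a finite sum $\sum_jR_j(x)\,f_j(x_1)\,g_j(x_2,\dots,x_r)$ with rational $R_j$.*

By b), a finite formula like that of Theorem 2.1 a) does not exist for odd $d$.

**4.2. Asymptotics.** Put $L_k=2t_k-\ln4$ and $u(L)=e^{\langle\rho,L\rangle}\Lambda_D$. Let $L\to\infty$ in a cone whose closure, apart from the vertex, lies in $L_1>\dots>L_r>0$. Substitute the Harish-Chandra series into (2.1). Gangolli's estimate of its coefficients [He, IV.5] is uniform in real $s$, so

$$u(L)={\rm const}\int_{\mathbb R^r}\Psi(s)\,\mathbf c(is)^{-1}e^{-i\langle s,L\rangle}ds+O(e^{-\epsilon|L|}).$$

This formula can be differentiated. For $r=1$ it holds for all $a,b,c>0$, by the connection formula for ${}_2F_1$.

The function $\Psi(s)/\mathbf c(is)$ is smooth on each closed orthant, and it decreases exponentially with all its derivatives. Integration by parts in each variable gives an asymptotic expansion, which can be differentiated termwise:

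$$u(L)\sim{\rm const}\cdot\tilde u,\qquad\tilde u=\sum_{n\in\mathbb Z_+^r}\partial^n\phi(0)\prod_kL_k^{-n_k-1}, \tag{4.1}$$

where

$$\phi(\sigma)=\mathbf c(\sigma)^{-1}\prod_k\bigl[\Gamma(a+\sigma_k)-\Gamma(a-\sigma_k)\bigr].$$

**4.3. A lemma on formal series.**

**Lemma 4.2.** *Let $\phi(\sigma)$ be a function of one variable, holomorphic at $0$ and meromorphic for $\operatorname{Re}\sigma>0$. Suppose that it has infinitely many poles there, all real and simple. Then the series $\tilde u=\sum\phi^{(n)}(0)L^{-n-1}$ is not annihilated by any nonzero differential polynomial with constant coefficients.*

*Proof.* For $R>0$ that is not a pole, integrate along segments to define

$$u_\pm(L)=\int_0^{R(1\pm i)}\phi(\sigma)\,e^{-L\sigma}d\sigma .$$

By Watson's lemma, $Q(u_\pm)\sim Q(\tilde u)$ as $L\to+\infty$, for every differential polynomial $Q$.

Let $P(Y_0,\dots,Y_n)\ne0$ annihilate $\tilde u$ and have the least possible total degree; here $Y_j$ stands for the $j$-th derivative. Then $P$ has no constant term. So $P(u_\pm)$ is the Laplace transform, along a ray, of a bounded compactly supported function, namely a convolution polynomial in the truncated functions $(-\sigma)^j\phi$. On the segment $[0,R(1\pm i)]$ this function is the analytic continuation of the Borel transform of $P(\tilde u)=0$. Therefore

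$$P(u_\pm)=O(e^{-RL}). \tag{4.2}$$

By the residue theorem,

$$u_+-u_-=\sum_{\omega<R}\gamma_\omega e^{-\omega L}+O(e^{-RL}), \tag{4.3}$$

where $\omega$ ranges over the poles and $\gamma_\omega\ne0$. This formula can also be differentiated. Expand formally

$$P\Bigl(\bigl(Y_j+\textstyle\sum_\omega\gamma_\omega(-\omega)^je^{-\omega L}\bigr)_j\Bigr)=P(Y)+\sum_{\nu>0}e^{-\nu L}P_\nu(Y).$$

The exponents $\nu$ form a discrete set, and $\deg P_\nu<\deg P$.

Suppose that some $P_\nu\ne0$. Take the least such $\nu$, and take $R>\nu$. By (4.2) and (4.3), $P_\nu(u_-)$ decreases exponentially. So $P_\nu(\tilde u)=0$, contrary to the choice of $P$. Thus all $P_\nu$ vanish.

Let $P^{\rm top}$ be the highest homogeneous part of $P$. For a pole $\omega$, the part of $P_\omega$ of degree $\deg P-1$ is

$$\gamma_\omega\sum_j(-\omega)^j\,\partial P^{\rm top}/\partial Y_j .$$

It vanishes for infinitely many $\omega$. So all partial derivatives of $P^{\rm top}$ vanish, and $P$ is constant. This is a contradiction. ∎

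**4.4. Proof of Theorem 4.1.** The function $\Lambda_D$ is analytic for all $x_k>0$. So a relation valid on an open set is valid everywhere.

a) Suppose that an equation exists. Then all the functions $\partial_{x_1}^j\Lambda_D$ lie in a field of finite transcendence degree over $\mathbb C$. Adjoining $e^{L_k}$ and $e^{\langle\rho,L\rangle}$, we see that the same holds for the functions $\partial_{L_1}^ju$. So a nonzero differential polynomial $P$ in the variable $L_1$, with constant coefficients, annihilates $u$. Hence it annihilates $\tilde u$. For $r=1$ this contradicts Lemma 4.2.

For $r>1$, take the lexicographically lowest monomial in $L_2^{-1},\dots,L_r^{-1}$ that occurs in $\tilde u$. It has positive degree. Hence its coefficient $\tilde u_0(L_1)$ is annihilated by the lowest homogeneous part of $P$. By (4.1), $\tilde u_0$ is a nonzero multiple of the series of Lemma 4.2 for the function

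$$\bigl[\Gamma(a+\sigma)-\Gamma(a-\sigma)\bigr]\frac{\Gamma(b+\sigma)\Gamma(c+\sigma)}{\Gamma(2\sigma)}\prod_\pm\Bigl(\frac{\Gamma(\frac12d_\pm+\sigma)}{\Gamma(\sigma)}\Bigr)^{r-1}.$$

Its poles in $\operatorname{Re}\sigma>0$ are real and simple, and they include $a+N$ for all large integers $N$. This again contradicts the lemma.

b) Suppose that such a representation exists, and write $x'=(x_2,\dots,x_r)$. For some polynomial $Q\ne0$, the function $Q\Lambda_D$ is a sum of $N$ products $f(x_1)g(x')$. Hence

$$\det\bigl\{(Q\Lambda_D)(x_1^{(i)},x'^{(j)})\bigr\}_{i,j=0}^N=0$$

identically.

Choose a narrow open cone, as in 4.2, in which one monomial of $Q$ dominates the others exponentially. Let all the points $(L_1^{(i)},L'^{(j)})$ tend to infinity in it. After rescaling rows and columns, we obtain the formal identity

$$\det\bigl\{\tilde u(L_1^{(i)},L'^{(j)})\bigr\}=0 .$$

The coefficients of this series are the minors of size $N+1$ of the matrix $\{\partial_{\sigma_1}^{n_1}\partial_{\sigma'}^{n'}\phi(0)\}_{n_1,n'}$. So this matrix has finite rank.

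Consequently, for small $\sigma'$, the functions $\phi(\cdot,\sigma')$ lie in a fixed finite-dimensional space of meromorphic functions. Their poles then lie in a fixed countable set. But if $d_\pm$ is odd, then for generic $\sigma'$ the function $\phi(\cdot,\sigma')$ has a pole at $-\frac12d_\pm\mp\sigma_2$. This is a contradiction. ∎

**4.5. Comments.** Lemma 4.2 is an elementary case of Écalle's principle that alien derivatives of a formal solution satisfy the linearized equation. A closely related criterion is [Pa, Theorem 2].

## 5. Neretin's operator as a wave operator

**5.1. Statement.** Let $G=\mathrm U(p,q)$, $p\le q$, and $\alpha>h$. Then $r=p$ and $b=c=(q-p+1)/2$.

Let $e_\mu$ be the canonical orthonormal basis of $V_\alpha^K$. It is obtained by normalizing the functions $\Xi_\alpha(z)S_\mu(zz^*)$, where $S_\mu$ are the Schur functions [N1, 4.6]. Let $w(x)\,dx$ be the radial part of the invariant measure on $x_1>\dots>x_p>0$. Put $n_j=\mu_j+p-j$, and define the contraction

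$$\Sigma:L^2(D)^K\to V_\alpha^K,\qquad \Sigma f=\sum_\mu e_\mu\int_{n+[0,1]^p}f(x)\sqrt{w(x)}\,dx .$$

Thus $\Sigma$ takes the mean values of $f\sqrt w$ over unit cubes as coefficients in the canonical basis.

**Theorem 5.1.** *The operator $J_\alpha$ is the only bounded intertwining operator $J:L^2(D)\to V_\alpha$ such that*

$$\lim_{\tau\to+\infty}\bigl\|(J-\Sigma)\,e^{i\tau\Delta}f\bigr\|=0\qquad\text{for all }f\in L^2(D)^K .$$

**5.2. Proof.** Let $A$ be the difference of two such operators. Then $A^*A$ commutes with $G$, and hence with $\Delta$. So $\|Af\|=\|Ae^{i\tau\Delta}f\|\to0$ for $K$-invariant $f$. The translates of such $f$ are total, and thus $A=0$. This proves uniqueness.

The map $f\mapsto f\sqrt w$ identifies $L^2(D)^K$ with $\bigwedge^pL^2(\mathbb R_+,dx)$. By the Berezin–Karpelevich formula [N1, 6.9], the spherical transform becomes the $p$-th exterior power of the transform with kernel

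$$\varphi_s(x)=\frac{x^{b-1/2}}{\Gamma(2b)}\,{}_2F_1(b+is,b-is;2b;-x)=2\operatorname{Re}\bigl[\mathbf c_1(is)\,x^{is-1/2}\bigr]+O(x^{-3/2}).$$

Here $\mathbf c_1(\sigma)=\Gamma(2\sigma)/\Gamma(b+\sigma)^2$, and the Plancherel measure on $s>0$ is $d\eta=(2\pi)^{-1}|\mathbf c_1(is)|^{-2}ds$.

Let $p_n(s)$ be the continuous dual Hahn polynomials $\mathcal S_n(s^2;a,b,b)$, normalized with respect to $|\Gamma(a+is)|^2d\eta$. Let $v_n\in L^2(\mathbb R_+)$ be the function with transform $\Gamma(a-is)p_n(s)$. These functions are orthonormal. By [N1, Lemma 5.3 and Subsection 6.13], $J_\alpha^{-1}e_\mu$ is a positive multiple of $v_{n_1}\wedge\dots\wedge v_{n_p}$. Since $J_\alpha$ is unitary, they are equal.

So $J_\alpha$ and $\Sigma$ are the exterior powers of two contractions $L^2(\mathbb R_+)\to\ell^2$, namely

$$f\mapsto\bigl(\langle f,v_n\rangle\bigr)_n,\qquad f\mapsto\Bigl(\int_n^{n+1}f\,dx\Bigr)_n .$$

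Up to a phase and a rescaling of $\tau$, the operator $e^{i\tau\Delta}$ is the exterior power of the multiplier $e^{-i\tau s^2}$. It therefore suffices to treat one variable, with $\hat f\in C_c^\infty(0,\infty)$.

We use the generating function [KS, 1.3]

$$\sum_n\frac{\mathcal S_n(s^2;a,b,b)}{(2b)_n\,n!}\,y^n=(1-y)^{-a+is}\,{}_2F_1(b+is,b+is;2b;y)$$

and the norms $\|\mathcal S_n\|^2=\Gamma(n+a+b)^2\,\Gamma(n+2b)\,n!$. Darboux's method at $y=1$ gives

$$p_n(s)=2\operatorname{Re}\Bigl[\frac{\mathbf c_1(is)}{\Gamma(a+is)}\,n^{is-1/2}\Bigr]+O(n^{-3/2}),$$

locally uniformly in $s>0$. In the following difference the terms with $n^{is}$ cancel:

$$\Gamma(a+is)\,p_n(s)-\int_n^{n+1}\varphi_s\,dx=A(s)\,(n+1)^{-is-1/2}+O\bigl((n+1)^{-3/2}\bigr), \tag{5.1}$$

where $A(s)$ is smooth.

The $n$-th coordinate of $(J_\alpha-\Sigma)e^{i\tau\Delta}f$ is the integral of (5.1) against $\hat f(s)e^{-i\tau s^2}d\eta$. Integrating by parts, we see that the first term contributes

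$$O\Bigl((n+1)^{-1/2}\bigl(\tau+\ln(n+1)\bigr)^{-1}\Bigr).$$

This tends to $0$ in $\ell^2$ as $\tau\to+\infty$. The contribution of the remainder tends to $0$ in $\ell^2$ by the Riemann–Lebesgue lemma and dominated convergence. ∎

**5.3. Comments.** The argument is the usual comparison of outgoing waves in scattering theory. It gives a precise sense in which the hidden action of $G\times G$ on $L^2(G/K)$, proposed in [N1, 11.4], is canonical. We have not proved the analogous statement for other domains.
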